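\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Minimal Family Unification without New Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are derived for an arbitrary finite family group to have no mixed anomaly with the standard model. They allow the dihedral group $D_4$, of order 8, to be gauged along with $SU(3)\times SU(2)\times U(1)$ using only the known quarks and leptons. Its sequential breaking separates the masses into four levels, with hierarchical quark mixing and unrestricted lepton mixing. No smaller group can do this, and the assignment is essentially unique. If the standard model group is divided by $Z_2$, $Z_3$ or $Z_6$, the least order of such a nonabelian family group is 12, 8 or 16 respectively.
\end{abstract}
\maketitle

A finite symmetry can forbid a coupling as firmly as a continuous one, and it brings with it neither gauge bosons nor Goldstone bosons. Finite groups are therefore a standard tool for stabilizing the proton or dark matter, and for organizing the masses of the three families. Since gravity is not expected to respect global symmetries, such a group should be gauged, and its anomalies must then cancel.

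Frampton and Kephart \cite{FK1,FK2} asked for the smallest gauged nonabelian group $F$ under which only the top quark has an invariant mass, the other masses appearing as $F$ is broken. Their answer was the dicyclic group $Q_6$, of order 12, inside a gauged $SU(2)'$. It needs no new quarks, but its $SU(2)'^2Y$ anomaly is cancelled by new leptons at the weak scale. (As in their work, $D_N$ has order $2N$ and $Q_{2N}$ has order $4N$.) Later models in the same spirit use larger groups \cite{later}.

Among continuous symmetries, the closest to ours is the $U(2)$ of Antusch, Greljo, Stefanek and Thomsen \cite{AGST}. It acts on left-handed quarks and right-handed charged leptons, and so leaves neutrino mixing large. Gauging its $SU(2)$ again requires new charged fermions. The variants which avoid them \cite{AGST,GT} need a further symmetry to suppress the $b$ and $\tau$ masses.

To decide whether new fermions are avoidable one needs the full set of anomaly conditions for $F$ itself. Following the work on cyclic groups \cite{IR,BD}, necessary conditions have been obtained from determinants of the family representations \cite{det}, and from embeddings of particular groups in $SU(2)$ or $SU(3)$ \cite{LR}. Bordism gives the complete pure anomaly of cyclic groups and of several nonabelian ones \cite{GEM,DGL}, and has been applied to a $Z_4$ together with the standard model \cite{WW}. The question of mixed discrete--standard model anomalies was raised in Ref.~\cite{GEM}, and to our knowledge it has not been answered for general $F$. We answer it here and use the answer to find the minimal group.

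It is instructive to start from the original model. Let $R_q,R_u,R_d,R_l,R_e$ be the three-dimensional family representations of the left-handed fields $q,\bar u,\bar d,l,\bar e$, and let $U,D,L$ be the mass matrices. The $SU(2)'$ assignment of Ref.~\cite{FK1} is
\begin{equation}
R_q=R_l={\bf 2}+{\bf 1},\qquad R_u={\bf 1}+{\bf 1}+{\bf 1},\qquad R_d=R_e={\bf 3}.
\label{old}
\end{equation}
With indices $1,4,10$ for the ${\bf 2},{\bf 3},{\bf 4}$, its $SU(2)'^2Y$ anomaly is $+8$. This can be cancelled by weak-singlet leptons: one ${\bf 4}$ with $Y=-1$ and two ${\bf 2}$'s with $Y=+1$. Their total index is even, so they bring no global $SU(2)'$ anomaly.

Now break $SU(2)'$ to the quaternion group $Q_4$ instead of $Q_6$. The ${\bf 4}$ becomes two copies of the ${\bf 2}$, so all the new leptons can be made superheavy. The ${\bf 3}$ becomes the three nontrivial singlets. Only $t$ has an invariant mass, and $Q_4\to Z_4$ gives mass to $b$ and $\tau$ alone. Thus order 8 already reproduces the first two mass levels, with no new light particles.

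This model still has a defect, which it shares with the $Q_6$ version. No nontrivial element of $SU(2)'$ fixes a vector of the ${\bf 2}$, so the allowed rank of $U$ jumps from one to three. No unbroken subgroup keeps $u$ lighter than $c$. We shall therefore leave $SU(2)'$ and gauge $F$ directly.

We take the gauge group to be $G\times F$, with $G=[SU(3)\times SU(2)\times U(1)]/Z_n$. Each of $n=1,2,3,6$ is compatible with the known particles \cite{Tong}, and we put $\kappa=6/n$. Spacetime is a spin manifold, and no Green--Schwarz field or extra topological sector is added.

A representation $V$ of $F$ has Chern classes $c_k(V)\in H^{2k}(F;\mathbb Z)$. The first is just the character $\det V$, written additively. The total class $1+c_1+c_2+\cdots$ turns sums into products, and so extends to differences of representations. Define
\begin{equation}
\delta_i=c_1(R_i),\qquad \Delta=\delta_u+\delta_e-2\delta_q,\qquad W=R_q-2R_u+R_d-R_l+R_e .
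\end{equation}
Our first result is the following. {\em For any finite group $F$ and any assignment $R_i$, all mixed anomalies between $F$ and $G$ vanish if and only if}
\begin{gather}
2\delta_q+\delta_u+\delta_d=0,\qquad 3\delta_q+\delta_l=0,\qquad \kappa^2\Delta=0,
\label{lin}\\
c_2(\kappa W)=2\theta^2,\qquad\text{where}\quad \theta=\tfrac12\kappa(\kappa+1)\Delta+2\kappa(\delta_q-\delta_u).
\label{quad}
\end{gather}
Equations (\ref{lin}) give $c_1(W)=\Delta+4(\delta_q-\delta_u)$, and hence $2\theta=c_1(\kappa W)$. Any other half of $c_1(\kappa W)$ yields the same $2\theta^2$. In particular, when $c_1(W)=0$, Eq.~(\ref{quad}) reads $\kappa\,c_2(W)=0$.

To prove this, recall that the anomaly is the phase $\exp(2\pi i\xi)$, with $\xi=\frac12(\eta+\dim\ker)$ for the Dirac operator. It must equal one on every closed spin five-manifold carrying a $G\times F$ bundle \cite{DF}. The perturbative anomalies cancel, so $\xi$ mod 1 is a bordism invariant. If $E_i$ is the standard model representation of species $i$, then
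\[
E_i\otimes R_i=3E_i+(\dim E_i)(R_i-3)+(E_i-\dim E_i)\otimes(R_i-3).
\]
Summed over $i$, the first term is the standard model, which has no anomaly \cite{GEM}. The second gives the pure $F$ anomaly. The third gives the mixed anomaly. It vanishes when either bundle is trivial, so it cannot cancel against the second, and it is a homomorphism on the reduced spin bordism group $\tilde\Omega_5(BG\wedge BF)$. We need generators for this group.

The group $G$ consists of the triples $(g_3,g_2,z)\in U(3)\times U(2)\times U(1)$ with $\det g_2=z^\kappa=(\det g_3)^{-1}$. Let $V_3$ and $V_2$ be the two defining bundles, and let $x$ be the first Chern class of $z$. Then $c_1(V_2)=\kappa x=-c_1(V_3)$. By the Gysin sequence, $H^*(BG;\mathbb Z)$ is the polynomial ring on $x$, $k_2=c_2(V_2)$, $k_3=c_2(V_3)$ and $c_3(V_3)$.

Being simply connected, $BG$ can thus be built from $S^2$, three 4-cells, and cells of dimension at least six. The last do not affect $\tilde\Omega_5(BG\wedge BF)$. Since $\tilde\Omega_1(BF)=H_1(F)$, the inclusion of $S^2$ gives the exact sequence
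\begin{equation}
\tilde\Omega_3(BF)\xrightarrow{\;S^2\times\;}\tilde\Omega_5(BG\wedge BF)\longrightarrow H_4(BG)\otimes H_1(F)\xrightarrow{\;\partial\;}\tilde\Omega_2(BF).
\end{equation}
A 4-cell $w$ is attached by $\langle x^2,w\rangle$ times the Hopf map. Hence $\partial(w\otimes g)$ is $\langle x^2,w\rangle$ times the torus with periodic spin structure on one cycle and holonomy $g$ on the other.

Twice this torus is zero. If $g\notin 2H_1(F)$ the torus itself is nonzero, because twisting by a $Z_2$ character which is $-1$ on $g$ changes its Arf invariant. So $\ker\partial$ is generated by the $w\otimes g$ for which $(x^2,k_2,k_3)$ takes the values $(2,0,0)$, $(0,1,0)$ or $(0,0,1)$ on $w$. These three classes are realized by spin four-manifolds $X$, namely $S^2\times S^2$ and $S^4$ with suitable bundles. We conclude that, {\em for every $F$, it suffices to test two kinds of product}:
\[
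X\times S^1\ \text{ with holonomy $g$ on $S^1$},\qquad S^2\times M\ \text{ with }\textstyle\int_{S^2}x=1 .
\]
Here $M$ is a spin three-manifold with an $F$ bundle. On such a product, $\xi$ mod 1 is the Dirac index of the even-dimensional factor times the $\xi$ of the odd-dimensional one.

The five species are $V_3\otimes V_2$, $\Lambda^2V_3$, $V_3^*$, $V_2^*$ and $\Lambda^2V_2$. Put $m=\frac12\kappa^2\int_Xx^2$, and let $k_2,k_3$ also denote their integrals. The indices of $E_i-\dim E_i$ are then
\[
\begin{array}{c|ccccc}
 & q & \bar u & \bar d & l & \bar e\\ \hline
\int_X{\rm ch}_2 &\ 3m-2k_3-3k_2\ &\ 2m-k_3\ &\ m-k_3\ &\ m-k_2\ &\ m\\
\int_{S^2}c_1 & \kappa & -2\kappa & \kappa & -\kappa & \kappa
\end{array}
\]
On a circle, $\exp[2\pi i\xi(R_i-3)]=\det R_i(g)$ for a suitable orientation. The phase on $X\times S^1$ is therefore the value at $g$ of the character
\[
(m-k_3)(2\delta_q+\delta_u+\delta_d)+(m-k_2)(3\delta_q+\delta_l)+m\Delta .
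\]
It is trivial for all three choices of $X$ exactly when Eqs.~(\ref{lin}) hold.

Assume that they do. On $S^2\times M$ the anomaly is $\xi(M;\kappa W)$, where $\kappa W$ has dimension zero and its determinant is the square of the line bundle $\theta$. A complex bundle on $M$ is a line bundle plus a trivial one, and $\Omega_3^{\rm Spin}(BU(1)^2)=0$. We may thus extend $\kappa W$ and $\theta$, with connections, over a spin four-manifold $P$ bounded by $M$, keeping this relation between them. The index theorem \cite{APS} gives
\begin{equation}
\pm\,\xi(M;\kappa W)=\int_P{\rm ch}_2(\kappa W)=\int_P\left[2\theta^2-c_2(\kappa W)\right]\pmod 1 .
\end{equation}
The right side is the Chern--Simons invariant of an integral class. For a bundle with finite holonomy it is the pairing of that class with $[M]$ under $H^4(F;\mathbb Z)\cong{\rm Hom}(H_3(F),\mathbb R/\mathbb Z)$ \cite{DW}. Every element of $H_3(F)$ is represented by an oriented three-manifold, and every such manifold is spin. So the phase is trivial for all $M$ exactly when Eq.~(\ref{quad}) holds \cite{FV}. This completes the proof.

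The pure $F$ anomaly can always be cancelled by neutral fermions in the conjugate representation. It is absent when the $R_i$ are real, since $F$ by itself then allows Majorana masses. Fermions with $G\times F$ invariant masses contribute to no anomaly. Equations (\ref{lin}) and (\ref{quad}) are therefore precisely the conditions for gauging $F$ without new charged fermions. Nonlinear conditions like (\ref{quad}) are often set aside because they depend on the normalization of charges \cite{BD}. Here that dependence is explicit, through the choice of $\kappa$ and $F$.

As a first application take the assignment (\ref{old}) with $F=Q_{2N}$. Its eight doublets give no pure anomaly, all $\delta_i$ vanish, and $c_2(W)=8c_2({\bf 2})$. The class $c_2({\bf 2})$ generates $H^4(Q_{2N};\mathbb Z)=Z_{4N}$, so the model is anomaly free if and only if $N$ divides $2\kappa$. For $Q_4$ this always holds, in agreement with the heavy leptons found above. For $Q_6$, the new leptons of Ref.~\cite{FK1} can be omitted when $n=1,2$, while some new charged fermions are unavoidable when $n=3,6$.

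We turn now to the dihedral groups $D_N$ with $N$ even, generated by a rotation $\rho$ and a reflection $\sigma$. The nontrivial singlets $1',1'',1'''$ have $(\rho,\sigma)=(+,-),(-,+),(-,-)$. In the doublet $2_j$, $\rho$ is a rotation by $2\pi j/N$, so that $\det 2_j=1'$ and $2_j\otimes1''=2_{j+N/2}$. We propose the assignment
\begin{equation}
\begin{array}{lll}
R_q=2_j+1',\qquad & R_u=1'''+1'+1',\qquad & R_d=1'''+1'''+1''',\\
R_l=1+1+1, & R_e=2_k+1'', &
\end{array}
\label{new}
\end{equation}
with both doublets irreducible and with a Higgs doublet which is $F$ invariant.

All these representations are real, so there is no pure anomaly. Let $\alpha=c_1(1'')$ and $\gamma=c_1(1')$, both of order two. Then $\delta_q=\delta_l=0$ and $\delta_u=\delta_d=\delta_e=\alpha+\gamma$, so Eqs.~(\ref{lin}) hold. Apart from trivial singlets, $W=2_j+2_k+1''+1'''-3\cdot1'$. Its total Chern class is
\[
[1+\gamma+c_2(2_j)]\,[1+\gamma+c_2(2_k)]\,(1+\alpha)(1+\alpha+\gamma)(1+\gamma)^{-3}.
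\]
Expanding, we find $c_1(W)=0$ and
\[
c_2(W)=c_2(2_j)+\alpha\gamma+\alpha^2+c_2(2_k)=c_2(2_j\otimes1'')+c_2(2_k).
\]

The real plane underlying $2_j$ has an Euler class $e_j=je_1$, with coefficients twisted by $1'$, and $c_2(2_j)=-e_j^2$ \cite{Cadek}. Since $2_N=1+1'$ has an invariant vector, $Ne_1=0$. On the rotation subgroup, $e_1^2$ generates $H^4(Z_N;\mathbb Z)=Z_N$. Thus $e_1^2$ has order exactly $N$, and {\em the assignment (\ref{new}) is free of all anomalies if and only if}
\begin{equation}
\kappa\left[(j+N/2)^2+k^2\right]\equiv0\pmod N .
\label{cong}
\end{equation}

For $D_4$ we have $j=k=1$ and the bracket is 10, so $\kappa$ must be even. For $D_6$ the bracket is always 2 mod 3, so $\kappa$ must be a multiple of 3. The choice $(j,k)=(1,2)$, with bracket 20, then works. For $D_8$ with $j=k=2$ the bracket is 40, and every $\kappa$ is allowed \cite{ext}.

Before discussing masses, we show that these groups are the smallest possible. Consider any finite $F$ which leaves the Higgs doublet invariant and is broken through a chain $F\supset F_1\supset F_2\supset1$. At each stage take $U,D,L$ to be generic among the matrices invariant under the unbroken group. We require:

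(i) The ranks of $(U,D,L)$ at the four stages are $(1,0,0)$, $(1,1,1)$, $(2,2,2)$ and $(3,3,3)$. That is, masses appear in the order $t$; $b,\tau$; $c,s,\mu$; $u,d,e$.

(ii) While $F_1$ is unbroken, $t_L$ and $b_L$ lie in one weak doublet. While $F_2$ is unbroken, the massless $u_L$ and $d_L$ lie in one weak doublet, and the two heavier families mix.

(iii) The three lepton doublets carry the same one-dimensional representation $\psi$, so that $F$ does not restrict lepton mixing \cite{HMW}.

(iv) All anomalies cancel with no new fermions.

Our second result is that {\em the least order of a nonabelian group satisfying (i)--(iv) is}
\begin{equation}
\begin{array}{c|cccc}
n & 1 & 2 & 3 & 6\\ \hline
\text{least order} & 8 & 12 & 8 & 16\\
\text{attained by} &\ D_4\ &\ D_6\ &\ D_4\ &\ D_8
\end{array}
\label{min}
\end{equation}
{\em Every solution of order below 16 is $D_4$ or $D_6$ with the assignment (\ref{new}), up to automorphisms and multiplication of all fermions by a common singlet.}

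We first check that (\ref{new}) obeys (i)--(iii) for the chain
\begin{equation}
D_N\ \longrightarrow\ F_1=\langle\rho^2,\sigma\rangle\ \longrightarrow\ F_2=\langle\sigma\rangle\ \longrightarrow\ 1 .
\label{chain}
\end{equation}
Under $D_N$ the only invariant mass comes from $1'\otimes1'$ in $U$. Under $F_1$, $1''$ becomes trivial and $1'''$ coincides with $1'$, while $\rho^2$ fixes no vector of either doublet. So just $b$ and $\tau$ gain mass, and $(t,b)_L$ is the $1'$. Under $\sigma$ all six antiquarks and two of the three quark doublets are odd, and two of the three $\bar e$ are even. All ranks are then two. The even quark doublet is massless in both $U$ and $D$, and the odd ones mix freely. With Eq.~(\ref{cong}), this shows that the orders in (\ref{min}) are attained.

For the converse, (i) requires three proper inclusions, so $|F|\ge8$ whether or not $F$ is abelian. If $|F|<16$, then $|F|$ is 8 or 12 and each step has prime index. The nonabelian candidates are $D_4$, $Q_4$, $D_6$, $Q_6$ and the tetrahedral group $T$.

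Put $K=\psi\otimes R_e$. The rank of $L$ is the dimension of the subspace of $K$ fixed by the unbroken group, so these dimensions are $0,1,2,3$. For $T$ we must have $F_1=Z_2\times Z_2$, which fixes every singlet and no vector of the triplet. This excludes $T$. In the other cases write $F_2=\langle h\rangle$, where $h$ has exactly one nontrivial eigenvalue on $K$. Elements of order three in $D_6$ and $Q_6$ are conjugate to their inverses, so their nontrivial eigenvalues come in pairs. Hence $h^2=1$.

Since the $F$ invariant $U$ has rank one, $t_L$ carries a character $\chi$. Write
\[
R_q=\chi\otimes(1+A),\qquad R_u=\bar\chi\otimes B,\qquad R_d=\bar\chi\otimes C,
\]
where $B$ contains $1$ and $C$ does not. Requirements (i) and (ii) have two consequences.

(a) Under $F_1$, $A$ has no invariant vector. Otherwise a rotation between two invariant quark doublets, applied to $U$ alone, would misalign $t_L$ and $b_L$. As $b_L$ is massive and $D$ has rank one, $C$ has an $F_1$ invariant vector and shares no $F_1$ constituent with $\bar A$.

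(b) The element $h$ has eigenvalues $(+,-)$ on $A$ and is trivial on $B$ and $C$. To see this, note that the two massive quark doublets can mix only if they have the same $h$ parity in $1+A$. They are even, because the top mass is still allowed. The massless doublet must then be odd, or else $U$ could again be rotated alone. It stays massless only if $B$ and $C$ have no odd component.

Suppose that $h$ is central. In $D_4$ and $Q_4$ it is $-1$ on the doublet and $+1$ on all singlets, so it cannot have a single eigenvalue $-1$ on $K$. In $D_6$ and $Q_6$ we have $F/\langle h\rangle=D_3$. The $h$-even plane of $K$ is a representation of $D_3$ in which $F_1/\langle h\rangle$ fixes exactly one line. This subgroup is therefore not $Z_3$, and is generated by a reflection. By (a) the reflection is $-1$ on the $h$-even line of $A$, and hence $+1$ on all of $C$. Its conjugates generate $D_3$, so $C$ is trivial, a contradiction.

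Thus $h$ is a noncentral involution. Then $F$ is $D_4$ or $D_6$, and after an automorphism $h=\sigma$. The conjugates of $\sigma$ generate $\langle\rho^2,\sigma\rangle$, the kernel of $1''$. By (b), $B$ and $C$ are sums of $1$ and $1''$, and so $C=3\cdot1''$. By (a), $F_1$ lies in this kernel, and since it has prime index it equals the kernel.

Both $A$ and $K$ contain a $\sigma$-even vector which is not $F_1$ invariant. A $\sigma$-even singlet is $F_1$ invariant, so each contains an irreducible doublet. Hence $A=2_j$ and $K=2_k+1''$, the last singlet being fixed by $F_1$ but not by $F$. The first of Eqs.~(\ref{lin}) now gives $B=1+1+1''$, and the second gives $\psi=\chi\otimes1'$.

Finally multiply all fermions by the real character $\psi$. This changes no mass term. It only shifts the spin structure by a $Z_2$ bundle, so it does not affect anomaly freedom either. The result is the assignment (\ref{new}), and Eq.~(\ref{cong}) gives the lower bounds in (\ref{min}). This completes the proof.

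Two changes to the requirements are easily handled. If (iii) is dropped, as it is absent from Ref.~\cite{FK1}, then $D_4$ works for all four values of $n$. Keep the quarks of (\ref{new}) and set $R_l=R_q$, $R_e=R_d$. Equations (\ref{lin}) still hold, and $W=4(1'''-1')$ has $c_1=c_2=0$.

One may instead ask, as in Ref.~\cite{FK2}, that $c$ gain its mass one step before $s$ and $\mu$. Four steps require order at least 16, and for $n=1,3$ this is attained by $D_4\times Z_2$. Let the generator $\zeta$ of $Z_2$ change the sign of the first two $\bar u$ in (\ref{new}). The subgroups $\langle\rho^2,\sigma,\zeta\rangle\supset\langle\rho^2\zeta,\sigma\rangle\supset\langle\sigma\rangle$ give ranks $(1,1,1)$, $(2,1,1)$ and $(2,2,2)$. The $\delta_i$ are unchanged. The change in $W$ is twice a combination of real singlets with $c_1=0$, so $c_2(W)$ is unchanged too.

We return now to the $D_4$ model and its mass matrices. Use a basis with $\sigma={\rm diag}(1,-1)$. The chain (\ref{chain}) is realized by real standard model singlets $S\sim1''$ and $\phi,\phi'\sim2_1$, with vacuum values
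\[
\langle S\rangle=\epsilon_1,\qquad \langle\phi\rangle=(\epsilon_2,0),\qquad \langle\phi'\rangle=(0,\epsilon_3),\qquad 1\gg\epsilon_1\gg\epsilon_2\gg\epsilon_3 ,
\]
in units of a heavy scale. These values minimize, for example, the invariant potential
\[
(S^2-\epsilon_1^2)^2+(\phi\cdot\phi-\epsilon_2^2)^2+(\phi_1\phi_2)^2+(\phi'\cdot\phi'-\epsilon_3^2)^2+(\phi\cdot\phi')^2 .
\]
Label rows by $q$ for the quarks and by $\bar e$ for the leptons. Operators with at most one singlet scalar give
\begin{equation}
U\sim\begin{pmatrix}\epsilon_3&\epsilon_3&\epsilon_3\\ \epsilon_2&\epsilon_2&\epsilon_2\\ \epsilon_1&1&1\end{pmatrix},\qquad
D,\,L\sim\begin{pmatrix}\epsilon_3&\epsilon_3&\epsilon_3\\ \epsilon_2&\epsilon_2&\epsilon_2\\ \epsilon_1&\epsilon_1&\epsilon_1\end{pmatrix},
\end{equation}
with an independent complex coefficient in each entry. This is the row structure of Ref.~\cite{AGST}, with $b$ and $\tau$ now suppressed by the same gauged group. The operator $llHH$ is invariant for all flavors, so the neutrino mass matrix is arbitrary.

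The running Yukawa couplings at $M_Z$ are approximately \cite{HZ}
\[
\begin{array}{lll}
y_u=7.1\times10^{-6},\quad & y_c=3.6\times10^{-3},\quad & y_t=0.97,\\
y_d=1.5\times10^{-5}, & y_s=3.05\times10^{-4}, & y_b=1.63\times10^{-2},\\
y_e=2.8\times10^{-6}, & y_\mu=5.8\times10^{-4}, & y_\tau=9.9\times10^{-3}.
\end{array}
\]
Take $U$ and $L$ diagonal and $D$ upper triangular. To leading order $|D_{12}|=|V_{us}|y_s$, $|D_{13}|=|V_{ub}|y_b$ and $|D_{23}|=|V_{cb}|y_b$, where the three mixing elements are $0.225$, $0.0037$ and $0.042$. The phase of $D_{13}$ supplies CP violation.

For $(\epsilon_1,\epsilon_2,\epsilon_3)=(1.3\times10^{-2},\,10^{-3},\,1.4\times10^{-5})$ the diagonal coefficients are $(0.5,3.6,1.0)$ in $U$, $(1.1,0.3,1.3)$ in $D$ and $(0.2,0.6,0.8)$ in $L$. Those of $D_{12},D_{13},D_{23}$ are $4.9$, $4.3$ and $0.7$. All twelve lie within about a factor of five of unity. The Cabibbo angle is the least natural, since it needs a large $D_{12}$ together with a small $D_{22}$. The three $\epsilon_i$ are inputs, as the vacuum values are in Ref.~\cite{FK1}, and we do not treat the cosmology of the breaking.

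A renormalizable version needs only more scalars. Heavy weak doublets in $1''+2_1+2_1$, with trilinear couplings to the Higgs doublet and to $S,\phi,\phi'$, generate the suppressed entries at tree level. A heavy weak triplet generates $llHH$. The heavy scale is arbitrary, so flavor-changing effects can be made as small as required.

In summary, Eqs.~(\ref{lin}) and (\ref{quad}) decide, for every finite family group and every global form of the standard model, whether gauging requires new charged fermions. With them the order of minimal family unification falls from twelve to eight, the additional leptons disappear, and each of the four mass levels is protected by an unbroken subgroup. When unrestricted lepton mixing is also demanded, the minimal nonabelian group depends on the global form as in (\ref{min}). For $SU(3)\times SU(2)\times U(1)$ itself it is $D_4$, with the assignment (\ref{new}).

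\begin{thebibliography}{99}
\bibitem{FK1} P. H. Frampton and T. W. Kephart, ``Minimal Family Unification,'' hep-ph/9409324.
\bibitem{FK2} P. H. Frampton and T. W. Kephart, hep-ph/9409330.
\bibitem{later} A. Aranda, C. D. Carone and R. F. Lebed, hep-ph/9910392, use $T'\times Z_3$ with an anomalous $Z_3$. P. H. Frampton and A. Ra\v{s}in, hep-ph/9910522, use $Q_6\times Q_6$. See also P. H. Frampton and O. C. W. Kong, Phys. Rev. Lett. {\bf 75}, 781 (1995). The group $D_4$ has been used as a global lepton symmetry, with a different assignment, by W. Grimus and L. Lavoura, hep-ph/0305046.
\bibitem{AGST} S. Antusch, A. Greljo, B. A. Stefanek and A. E. Thomsen, arXiv:2311.09288.
\bibitem{GT} A. Greljo and A. E. Thomsen, arXiv:2309.11547.
\bibitem{IR} L. E. Ib\'a\~nez and G. G. Ross, Phys. Lett. B {\bf 260}, 291 (1991).
\bibitem{BD} T. Banks and M. Dine, Phys. Rev. D {\bf 45}, 1424 (1992).
\bibitem{det} T. Araki {\em et al.}, arXiv:0805.0207; M.-C. Chen {\em et al.}, arXiv:1504.03470; J. Talbert, arXiv:1804.04237; T. Kobayashi and H. Uchida, arXiv:2111.10811; B. Gripaios, arXiv:2201.11801. Equations (\ref{lin}) are conditions of this known type.
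\bibitem{LR} C. Luhn and P. Ramond, arXiv:0805.1736; C. Luhn, arXiv:0807.1749, which treats $Q_{2N}$. Their discrete quadratic indices are the closest precursors of Eq.~(\ref{quad}).
\bibitem{GEM} I. Garc\'{\i}a-Etxebarria and M. Montero, JHEP {\bf 08} (2019) 003, arXiv:1808.00009.
\bibitem{DGL} C.-T. Hsieh, arXiv:1808.02881; J. Davighi, B. Gripaios and N. Lohitsiri, JHEP {\bf 09} (2022) 147, arXiv:2207.10700.
\bibitem{WW} Z. Wan and J. Wang, arXiv:1910.14668.
\bibitem{Tong} D. Tong, arXiv:1705.01853.
\bibitem{DF} X. Dai and D. S. Freed, hep-th/9405012; E. Witten and K. Yonekura, arXiv:1909.08775.
\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Camb. Phil. Soc. {\bf 77}, 43 (1975); {\bf 78}, 405 (1975).
\bibitem{DW} J. Cheeger and J. Simons, Lecture Notes in Math. {\bf 1167}, 50 (1985); R. Dijkgraaf and E. Witten, Commun. Math. Phys. {\bf 129}, 393 (1990).
\bibitem{FV} This step computes the two-dimensional anomaly of the fermion zero modes in a monopole background. The same characteristic classes appear for orbifolds in D. S. Freed and C. Vafa, Commun. Math. Phys. {\bf 110}, 349 (1987).
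\bibitem{Cadek} For the twisted Euler class of a real plane bundle, and the relation $e^2=p_1=-c_2$, see M. \v{C}adek, J. Math. Kyoto Univ. {\bf 39}, 277 (1999).
\bibitem{ext} Here $D_8$ acts on the fermions through its quotient $D_4$, and its center is broken by a scalar in $2_1$. Removing an anomaly by extending the group is the mechanism of Refs.~\cite{BD,DGL}. An example which acts faithfully on the fermions, and is anomaly free for every $\kappa$, is $D_{10}$ with $(j,k)=(1,2)$.
\bibitem{HMW} This is the neutrino anarchy of L. J. Hall, H. Murayama and N. Weiner, hep-ph/9911341.
\bibitem{HZ} G.-y. Huang and S. Zhou, arXiv:2009.04851.
\end{thebibliography}
\end{document}
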